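\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\msum}{\sideset{}{'}\sum}
\newcommand{\Pc}{{\cal P}}
\newcommand{\TE}{{\rm TE}}
\newcommand{\TM}{{\rm TM}}

\begin{document}

\title{A sub-nanometer Casimir bound on the compactification radius of one extra dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the Casimir pressure between real metal plates at finite temperature in $M^4\times S^1$. For plates confined to a brane we find the reflection coefficients exactly, with the whole Kaluza-Klein tower included. The correction to the force is linear in the radius $r$ of the circle, rather than exponentially small. Published data then give $r<0.7$ nm at 95\% confidence ($3.1$ nm if gold is described by the Drude model). The earlier Casimir limits of 10 nm and 123 nm assumed plates that fill the circle and reflect three polarizations. We show that the same data exclude that setting for every $r$.
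\end{abstract}

\section{Introduction}

A century ago Kaluza and Klein proposed that space has a fourth direction, closed into a circle too small to be seen \cite{KK}. The proposal outlived the unified theory for which it was invented. It returned with supergravity and strings, and it changed character when it was realized that matter may be confined to a brane while other fields explore the whole space \cite{Branes}. The size of such a dimension has since been treated as a quantity to be bounded by experiment.

\subsection{The location of matter}

Any bound depends on which fields can move along the circle. We assume that the photon can, so that a four-dimensional observer sees a tower of modes with masses $|n|/r$. There are two simple options for charged matter.

If matter fills the circle, momentum along the circle is conserved and the modes do not mix. A five-dimensional photon has three polarizations, however, and isotropic matter reflects all of them. If matter sits at one point of the circle, the third massless polarization decouples and ordinary electrodynamics is recovered as $r\to0$. In exchange, each reflection mixes the entire tower. We treat both options, and most of our effort goes into the second.

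This paper is about what can be learned from the Casimir effect. Colliders constrain gauge fields in an extra dimension far more strongly: with matter on a brane, $1/r>6.8$ TeV was already known in 2002 \cite{Cheung}. No Casimir limit, ours included, competes with that.

\subsection{The Casimir effect as a probe}

Poppenhaeger et al.\ \cite{Poppenhaeger} computed the Casimir force \cite{Casimir} between ideal plates extended along the extra dimension, and inferred $r\leq10$ nm from Sparnaay's measurement. To our knowledge this is still the smallest limit drawn from Casimir data. Pascoal, Oliveira, Rosa and Farina \cite{Pascoal} pointed out that this measurement is too imprecise for the purpose. They fitted the same formula to the data of Bressi et al.\ \cite{Bressi} and obtained $r<123$ nm. Their fit was poor (a chi-square of 18.6 for 8 degrees of freedom), and they noted that the third polarization multiplies the force by $3/2$. They left open the inclusion of finite conductivity, temperature and roughness, and the comparison with a more accurate experiment.

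Edery and Marachevsky \cite{Edery} removed the factor $3/2$ by using conductors that do not act on the extra massless mode. What remains is exponentially small in $a/r$, where $a$ is the gap. It is below $0.1\%$ at $2\pi r=a$, so a gap of 160 nm is practically blind to radii under 25 nm. Teo extended the theory of massive vector modes to real metals \cite{Teo}, and exponential suppression was also found for the Casimir-Polder force \cite{Mattioli}. More recent work adds Lorentz violation or magnetic fields to the problem with ideal plates \cite{Recent}.

The closest work to ours is that of Flachi and Tanaka \cite{Flachi}. They observed that, for plates on a brane, the boundary condition must be imposed on the sum of the modes, and that the correction then need not be exponentially small. Their calculation concerns a scalar field and ideal plates. It keeps two modes and is perturbative in their mixing.

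Here we solve the brane problem for the electromagnetic field, with all modes, for any permittivity and temperature. We then account for the way in which experiments determine the gap, and derive a lower bound on the excess pressure that is not restricted to small $r/a$. Finally, we compare this bound with the measurements of Decca et al.\ \cite{Decca07}.

\section{The Casimir effect for real plates in $M^4\times S^1$}

We use Heaviside-Lorentz units with $\hbar=c=k_B=1$. The spatial coordinates are $x,x_2,x_3$ and $y\equiv y+2\pi r$. The Maxwell action carries a factor $1/2\pi r$, so that the $y$-independent mode is the usual photon. The plates are the half-spaces $x<0$ and $x>a$ of the brane $y=0$, and they have a local susceptibility $\chi=\varepsilon(i\xi)-1>0$.

Let $\xi=\xi_l=2\pi Tl$ be a Matsubara frequency. Let $k$ be the wave number along the plates, taken in the $x_2$ direction, and $K$ the wave number along $x$. We write
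\begin{equation}
q^2=\xi^2+k^2,\qquad q_n^2=q^2+\frac{n^2}{r^2},\qquad p^2=q^2+K^2,\qquad w^2=\xi^2\chi .
\end{equation}
The term $l=0$ is understood as the limit $\xi\to0$, and a prime on a sum gives it weight $1/2$.

Brane currents have no $y$ component, so they do not excite $A_y$. They couple equally to all modes of the other components. The propagator $1/p^2$ is therefore replaced by
\begin{equation}\label{h}
\sum_{n\in\mathbb Z}\frac{1}{p^2+n^2/r^2}=\frac{h(p)}{p^2},\qquad h(p)=\pi rp\coth(\pi rp).
\end{equation}
The same function describes a brane at a fixed point of the orbifold $S^1/\mathbb Z_2$. A polarization ${\bf f}$ produces on the brane the electric field $-G{\bf f}$, where
\begin{equation}\label{G}
G=(\xi^2-\nabla\nabla)\,\frac{h(p)}{p^2}\geq0 .
\end{equation}

\paragraph{The pressure.}
The free energy is $T\sum_l'\ln\det(\chi^{-1}+G)$, with the operator restricted to the plates, up to terms independent of $a$. This is the standard determinant form of Lifshitz theory \cite{Lifshitz,Kenneth}. We also borrow from Kenneth and Klich \cite{Kenneth} the idea of using mirror symmetry to obtain positivity.

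Write the polarization of the right plate as $(f_1,if_2,f_3)e^{ikx_2}$, with each $f_j$ a function of the depth, and parametrize the left plate by the mirror image. Let $F_j(s)$ be the Laplace transform of $f_j$. The operator $\chi^{-1}+G$ has two equal diagonal blocks $A$, independent of $a$, and two equal off-diagonal blocks $B$. The $n$-th term of (\ref{h}) has the kernel $e^{-q_n|x-x'|}/2q_n$. Applying (\ref{G}) to it gives $B=\sum_ne^{-q_na}B_n$, with
\begin{equation}\label{Bn}
\langle f,B_nf\rangle=\frac{(k^2+n^2/r^2)|F_1|^2+q^2|F_2|^2-2kq_n\,{\rm Re}\,\bar F_1F_2+\xi^2|F_3|^2}{2q_n},
\end{equation}
where all transforms are evaluated at $s=q_n$. The form in $(F_1,F_2)$ in the numerator has determinant $\xi^2n^2/r^2\geq0$. Hence $B_n\geq0$, its rank is at most three, and $B_0$ has rank two.

Put $M_n=A^{-1/2}B_nA^{-1/2}$ and $M=\sum_ne^{-q_na}M_n$. Positivity of $\chi^{-1}+G$ gives $M\leq1$ for every $a>0$. Letting $a\to0$, we obtain $\sum_nM_n\leq1$, and hence $M\leq e^{-qa}$. The part of the determinant that depends on $a$ is $\det(1-M^2)$, so the pressure is
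\begin{equation}\label{Ptrace}
\Pc(a,r)=-\frac T\pi\msum_{l\geq0}\int_0^\infty k\,dk\,\Tr\big[(-\partial_aM)\,\psi(M)\big],\qquad \psi(M)=\frac{M}{1-M^2}.
\end{equation}

Let $\rho_\TE$ and $\rho_\TM$ be the two nonzero eigenvalues of $M_0$. They are the magnitudes of the reflection coefficients of the massless photon. They include the effect of all massive modes, because $A$ does. With $N(Y)=1/(e^Y-1)$, equation (\ref{Ptrace}) becomes
\begin{equation}\label{P}
\Pc(a,r)=-\frac T\pi\msum_{l\geq0}\int_0^\infty k\,dk\,\Big[q\sum_{\sigma=\TE,\TM}N(2qa-2\ln\rho_\sigma)+R\Big],
\end{equation}
where the remainder obeys
\begin{equation}\label{R}
0\leq R\leq\frac1{e^{qa}-1}\Big[6\sum_{n\geq1}q_ne^{-q_na}+\frac{2q}{e^{q_1a}-1}\Big].
\end{equation}

To prove (\ref{R}), write $M=V+W$ with $V=e^{-qa}M_0$. The first term in the bracket of (\ref{P}) is $q\Tr[V\psi(V)]$. Since $-\partial_aM\geq qM$ and $M\geq V$, the min-max principle gives
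\[
\Tr[(-\partial_aM)\psi(M)]\geq q\Tr[M\psi(M)]\geq q\Tr[V\psi(V)],
\]
which is the lower bound. For the upper bound we use
\[
R=\Tr[(-\partial_aW)\psi(M)]+q\Tr\big[V(\psi(M)-\psi(V))\big].
\]
The first trace is controlled by $\Tr M_n\leq3$ and $\psi(M)\leq1/(e^{qa}-1)$. For the second, let $\lambda=e^{-q_1a}$. Then $W\leq\lambda(1-M_0)$, so $1-M\geq(1-\lambda)(1-V)$. From $2\psi(M)=(1-M)^{-1}-(1+M)^{-1}$ we get $\psi(M)-\psi(V)\leq\lambda/[(1-\lambda)(1-e^{-qa})]$. Together with $\Tr V\leq2e^{-qa}$, this proves (\ref{R}).

The exchange of massive modes across the gap is thus attractive and exponentially small in $a/r$. Any larger effect of the circle must come from the $\rho_\sigma$.

\paragraph{The reflection coefficients.}
Each $\rho_\sigma$ is the supremum of $\langle f,B_0f\rangle/\langle f,Af\rangle$, taken over $f_3$ for TE and over $(f_1,f_2)$ for TM. Introduce the divergence and the curl,
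\begin{equation}
D(s)=sF_1-kF_2,\qquad C(s)=sF_2-kF_1 .
\end{equation}
Splitting (\ref{G}) into longitudinal and transverse parts, we have
\begin{equation}\label{A}
\chi\langle f,Af\rangle=\int_{-\infty}^\infty\frac{dK}{2\pi}\left[\frac{S_L|D|^2+S_T|C|^2}{K^2+k^2}+S_T|F_3|^2\right]_{s=iK},
\end{equation}
with $S_L=1+\chi h(p)$ and $S_T=1+w^2h(p)/p^2$.

We now apply the Wiener-Hopf method \cite{Noble}. For $S=S_L$ or $S_T$, the function
\begin{equation}\label{outer}
\Phi(s)=\exp\left[\frac s\pi\int_0^\infty\frac{\ln S(K)}{K^2+s^2}\,dK\right]
\end{equation}
is an outer function in ${\rm Re}\,s>0$, with $|\Phi(iK)|^2=S(K)$. Its inverse is bounded, since $S\geq1$. Laplace transforms of square-integrable functions form the Hardy space $H^2$. In this space, evaluation at a point $s_0>0$ is the scalar product with $1/(s+s_0)$, whose squared norm is $1/2s_0$.

For TE, the function $v=\Phi_TF_3$ ranges over all of $H^2$, and (\ref{A}) equals $\|v\|^2$. By (\ref{Bn}) and the Cauchy-Schwarz inequality,
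\begin{equation}\label{TE0}
\rho_\TE=\frac{w^2}{4q^2\,\Phi_T(q)^2}.
\end{equation}

For TM, put $u=\Phi_LD/(s+k)$ and $v=\Phi_TC/(s+k)$, so that (\ref{A}) equals $\|u\|^2+\|v\|^2$. We have
\[
D+C=(s-k)(F_1+F_2),\qquad D-C=(s+k)(F_1-F_2).
\]
A pair $u,v\in H^2$ therefore comes from some $F_1,F_2\in H^2$ exactly when
\begin{equation}\label{constraint}
\frac{u(k)}{\Phi_L(k)}+\frac{v(k)}{\Phi_T(k)}=0 .
\end{equation}
By (\ref{Bn}), the quantity to be maximized is
\[
\langle f,B_0f\rangle=\frac{|C(q)|^2}{2q}=\frac{(q+k)^2\,|v(q)|^2}{2q\,\Phi_T(q)^2}.
\]
The supremum of $|v(q)|^2/(\|u\|^2+\|v\|^2)$ is the squared norm of the projection of $(0,1/(s+q))$ on the hyperplane (\ref{constraint}), namely
\[
\frac1{2q}-\frac{2k}{(q+k)^2(1+\eta)},\qquad \eta=\frac{\Phi_T(k)^2}{\Phi_L(k)^2}.
\]
It follows that
\begin{equation}\label{TM0}
\rho_\TM=\rho_\TE\,\frac{(q-k)^2+\eta\,(q+k)^2}{\xi^2(1+\eta)} .
\end{equation}

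To simplify these expressions, define $\gamma$ by $\eta=e^{2\gamma}(q-k)/(q+k)$, and note that (\ref{outer}) gives $\Phi(s)=s+c$ when $S=K^2+c^2$. Equations (\ref{TE0}) and (\ref{TM0}) then take the form
\begin{equation}\label{rho}
\rho_\TE=e^{-2\beta},\qquad \rho_\TM=e^{-2\beta}\,\frac{q+k\tanh\gamma}{q-k\tanh\gamma},
\end{equation}
where
\begin{equation}\label{betagamma}
\beta=\frac q\pi\int_0^\infty\frac{dK}{p^2}\ln\Big[h(p)+\frac{p^2}{w^2}\Big],\qquad
\gamma=\frac k\pi\int_0^\infty\frac{dK}{K^2+k^2}\ln\frac{w^2h(p)+p^2}{w^2h(p)+\xi^2}.
\end{equation}
No expansion in $r$ or $\chi$ has been made.

Two limits are instructive. For $r=0$ we have $h=1$, $\beta=\arsinh(q/w)$ and $\tanh\gamma=k/\sqrt{q^2+w^2}$. Then (\ref{rho}) reduces to the Fresnel coefficients $\rho^0_\sigma$, and (\ref{P}) to the Lifshitz pressure $\Pc_0(a)$. We will need the resulting inequalities
\begin{equation}\label{Fresnel}
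\rho^0_\TM\geq\rho^0_\TE\geq e^{-2q/w}.
\end{equation}

For a perfect conductor, $w\to\infty$ and $\gamma=0$. The product formula for $\coth$ gives
\[
\beta=\sum_{j\geq1}\Big[\arsinh\frac{qr}{j-1/2}-\arsinh\frac{qr}j\Big]=qd-\zeta(3)(qr)^3+\dots,
\]
where
\begin{equation}\label{d}
d=\frac1\pi\int_0^\infty\frac{\ln h(K)}{K^2}\,dK=2r\ln2 .
\end{equation}
Each plate thus acts as though it had receded by $d$. This length is the end correction known for a periodic stack of conducting half-planes \cite{Carlson}. Writing $z=a+2d$, we find at $T=0$
\begin{equation}\label{ideal}
\Pc=-\frac{\pi^2}{240z^4}\Big[1+\frac{40\pi^2\zeta(3)}{7}\,\frac{r^3}{z^3}+O\Big(\frac{r^5}{z^5}\Big)\Big].
\end{equation}
This is the brane counterpart of the formula used in \cite{Poppenhaeger,Pascoal}. It has no factor $3/2$.

\paragraph{The measured separation.}
Experiments infer the gap from the electrostatic force, which the circle also modifies. The potential is even in $y$, so we may work in the strip $0<y<\pi r$. The potential is prescribed on the two plates, and its normal derivative vanishes on the rest of the boundary.

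Let $m=e^{-a/r}$. The map $\omega=e^{(x+iy)/r}$ sends the strip to the upper half-plane and the plates to the intervals $(0,1)$ and $(1/m,\infty)$. The map $\int d\omega/\sqrt{\omega(1-\omega)(1-m\omega)}$ then produces a rectangle. Its two conducting sides have length $2{\bf K}(m)$ and are a distance $2{\bf K}(1-m)$ apart, where ${\bf K}(m)$ is the complete elliptic integral of parameter $m$. Including both strips and the factor $1/2\pi r$, the capacitance per unit area ${\cal C}$ is given by
\begin{equation}\label{cap}
\frac1{\cal C}=\pi r\,\frac{{\bf K}(1-m)}{{\bf K}(m)}=a+4r\ln2+O(re^{-a/r}).
\end{equation}

An electrostatic calibration at gaps much larger than $r$ therefore returns $z=a+2d$, not $a$. For ideal plates this absorbs the whole linear term, as (\ref{ideal}) shows. For a real metal it does not. The fluctuating tangential currents are spread over the skin depth $1/w$ and hardly feel the displacement $d$, whereas the static surface charge feels all of it.

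\paragraph{The excess pressure.}
To make this quantitative, define the length
\begin{equation}\label{b}
b(w,r)=\frac1\pi\int_0^\infty\frac{dK}{K^2}\,\ln\frac{h(K)\,(w^2+K^2)}{w^2h(K)+K^2}.
\end{equation}
The integrand is positive, increases with $h$ and decreases with $w$. Hence $b$ increases with $r$ and decreases with $w$. The logarithm equals $\ln h-\ln[1+w^2(h-1)/(w^2+K^2)]$, and $h-1\leq(\pi rK)^2/3$. Therefore
\begin{equation}\label{blow}
b(w,r)\geq2r\ln2-\frac{\pi^2}6\,wr^2 .
\end{equation}
We claim that, for all $r$, $\xi$, $k$ and $\chi$,
\begin{equation}\label{key}
\rho_\sigma\,e^{2qd}\geq\rho^0_\sigma\,e^{2qc_\sigma b},\qquad c_\TE=1,\qquad c_\TM=\frac{\xi^2}{q^2}.
\end{equation}

To prove this, replace $h$ by $h^\tau$ in (\ref{betagamma}), with $0\leq\tau\leq1$, and put $H=w^2h(p)^\tau$. Differentiation gives
\[
\partial_\tau\beta=\frac q\pi\int_0^\infty\frac{dK}{p^2}\,\frac{H\ln h}{H+p^2}
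\]
and
\[
0\leq-\partial_\tau\gamma=\frac k\pi\int_0^\infty\frac{H\ln h\;dK}{(H+p^2)(H+\xi^2)}\leq\frac k\pi\int_0^\infty\frac{\ln h\;dK}{H+p^2}.
\]
We also have
\[
0\leq\partial_\gamma\ln\frac{q+k\tanh\gamma}{q-k\tanh\gamma}=\frac{2qk}{q^2+\xi^2\sinh^2\gamma}\leq\frac{2k}q .
\]
Combining these with $k^2/q^2=1-c_\TM$, we obtain for both polarizations
\begin{equation}\label{deriv}
-\partial_\tau\ln\rho_\sigma\leq\frac{2q}\pi\int_0^\infty dK\,\frac{\ln h(p)}{p^2}\Big[1-\frac{c_\sigma\,p^2}{w^2h(p)^\tau+p^2}\Big].
\end{equation}

By (\ref{h}), $h$ is an increasing concave function of $p^2$ with $h(0)=1$. It follows that $\ln h/p^2$ decreases with $p$ and that $p^2/h^\tau$ increases. Both factors in the integrand of (\ref{deriv}) are then nonnegative and decreasing in $p$, so replacing $p$ by $K\leq p$ can only enlarge it. This gives
\[
-\partial_\tau\ln\rho_\sigma\leq2q\Big[d-\frac{c_\sigma}\pi\int_0^\infty\frac{\ln h(K)\,dK}{w^2h(K)^\tau+K^2}\Big].
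\]
Integrating over $\tau$ from 0 to 1 turns the last term into $c_\sigma b$, which proves (\ref{key}).

Now set $a=z-2d$ in (\ref{P}) and drop $R\geq0$. By (\ref{key}), the argument of $N$ is at most $Y_\sigma-4qc_\sigma b$, where $Y_\sigma=2qz-2\ln\rho_\sigma^0$ is its value in Lifshitz theory. The function $N$ is decreasing and convex, with $-N'(Y)=\sum_{j\geq1}je^{-jY}$. Moreover, $Y_\sigma\leq2q(z+2/w)$ by (\ref{Fresnel}). The excess pressure $\Delta\Pc=|\Pc(z-2d,r)|-|\Pc_0(z)|$ therefore satisfies
\begin{equation}\label{main}
\Delta\Pc\geq\frac{4T}\pi\msum_{l\geq0}b(w_l,r)\int_{\xi_l}^\infty dq\,q\,(q^2+\xi_l^2)\sum_{j\geq1}j\,e^{-2jq(z+2/w_l)},
\end{equation}
where $w_l$ is the value of $w$ at $\xi_l$.

Inequality (\ref{main}) holds for every $r$ such that $a>0$. All its terms are nonnegative and increase with $r$. For $T=0$ and $r\ll1/w\ll z$, its right side reduces to $\pi^2b/45z^5$. This is a relative excess of $\frac{32}3\ln2\;r/z\simeq7.4\,r/z$.

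\paragraph{Plates that fill the circle.}
In the setting of \cite{Pascoal} the medium is uniform in $y$ and isotropic in all four spatial directions. The electrostatic field is then independent of $y$, so $z=a$. A mode with parallel wave vector $(k,0,n/r)$ splits into one TM and two TE polarizations. Each has its Fresnel coefficient $\rho^0_{\sigma,n}$, obtained by replacing $k^2$ with $k^2+n^2/r^2$. The pressure is
\begin{multline}\label{full}
\Pc=-\frac T\pi\msum_{l\geq0}\sum_{n\in\mathbb Z}\int_0^\infty k\,dk\,q_n\big[N(2q_nz-2\ln\rho^0_{\TM,n})\\
+2N(2q_nz-2\ln\rho^0_{\TE,n})\big].
\end{multline}
All terms are attractive. Those with $n=0$ give $\Pc_0$ and one additional TE term. By (\ref{Fresnel}), for every $r$,
\begin{equation}\label{fullexcess}
|\Pc|-|\Pc_0|\geq\frac T\pi\sum_{l\geq1}\int_{\xi_l}^\infty dq\,q^2e^{-2q(z+2/w_l)} .
\end{equation}

\section{Bound on the compactification radius}

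Decca et al.\ \cite{Decca07} measured the frequency shift of a gold-coated torsional oscillator placed below a gold-coated sphere of radius $151.3\,\mu$m, at $T=295$ K. The proximity force approximation converts this shift into the pressure between parallel plates, for separations from 162 to 746 nm. The separations were calibrated electrostatically, following a procedure in which the electrostatic force is fitted at gaps above $3\,\mu$m \cite{Decca05}. We assume $r\ll3\,\mu$m, which includes the whole range left open by \cite{Pascoal}. By (\ref{cap}), the reported separation is then our $z$.

Table 1 of the second paper in \cite{Decca07} lists the measured pressure $\bar\Pc$, the Lifshitz prediction $\Pc_0$ including roughness, and the half-width $\Xi$ of the 95\% confidence interval for their difference. An extra dimension is allowed only if
\begin{equation}\label{allowed}
\Delta\Pc\leq\Delta_{\max}=|\bar\Pc|+\Xi-|\Pc_0| .
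\end{equation}
Roughness is treated there by averaging over local gaps with mean $z$. The right sides of (\ref{main}) and (\ref{fullexcess}) are convex in $z$, so both inequalities survive this averaging.

The permittivity that agrees with the data is the generalized plasma model,
\[
w^2=\omega_p^2+\xi^2\chi_c(i\xi),\qquad \omega_p=8.9\ {\rm eV}.
\]
Here $\chi_c$ is a sum of six oscillators given in \cite{Decca07}, and it satisfies $0\leq\chi_c(i\xi)\leq\chi_c(0)<6.32$. Since $\xi_1=0.1597$ eV and $\xi_{25}<4$ eV, we have
\begin{equation}
8.9\ {\rm eV}\leq w_l\leq w_+=13.5\ {\rm eV}\qquad(0\leq l\leq25).
\end{equation}
We may thus replace $z+2/w_l$ by $Z=z+44.4$ nm, and $b(w_l,r)$ by $b_+=b(w_+,r)$. With lengths in nanometers, (\ref{blow}) gives
\begin{equation}\label{bplus}
b_+\geq1.386\,r-0.113\,r^2 .
\end{equation}

We keep only $l\leq25$ and $j=1,2$ in (\ref{main}). The integral over $q$ equals $g(lt_j)/(2jZ)^4$, where
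\[
g(t)=e^{-t}(2t^3+4t^2+6t+6),\qquad t_j=2jZ\xi_1 .
\]
Restoring units, we obtain
\begin{equation}\label{final}
\Delta\Pc\geq\frac{2\hbar c\,b_+}{\pi^2Z^5}\Big(J_1+\frac{J_2}{16}\Big),\qquad J_j=\frac{t_j}{32}\msum_{0\leq l\leq25}g(lt_j).
\end{equation}

The sums $J_j$ can be bounded in closed form. The cosine transform of $g$ is
\[
\int_0^\infty g(t)\cos\nu t\,dt=\frac{32(1-2\nu^2)}{(1+\nu^2)^4}\geq-\frac{64}{\nu^6}.
\]
We apply Poisson's formula to the sum over all $l\geq0$. Since $g$ decreases for $t>2$, the terms with $l>25$ are bounded by an integral. With $X=25t_j$, this gives
\begin{equation}
J_j\geq1-4\zeta(6)(2jZT)^6-\frac{e^{-X}}{32}\,(2X^3+10X^2+26X+32).
\end{equation}
For $229\leq Z\leq345$ nm we have $X>9.26j$ and $2jZT<0.18$. Hence $J_1>0.991$, $J_2>0.999$ and $J_1+J_2/16>1.05$.

The description of gold at low frequencies is still disputed, so we repeat the estimate for the Drude model. We represent it by multiplying $\omega_p^2$ by $\xi/(\xi+0.0357\ {\rm eV})$. Then $w_l\geq8.0$ eV for $l\geq1$, so $Z=z+49.4$ nm, and $w_+$ is unchanged. The term $l=0$ must be omitted. At $z=180$ nm this lowers $J_1+J_2/16$ by $27t_1/256<0.04$, leaving more than $1.01$.

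Table \ref{tab} collects the results. In each row, (\ref{bplus}) and (\ref{final}) violate (\ref{allowed}) at $r=r_{\max}$. Since $b_+$ increases with $r$, all larger radii are excluded as well. (Radii for which $4r\ln2\geq z$ would put the plates in contact.)

\begin{table}[ht]
\centering
\begin{tabular}{lccccccc}
\hline
Model & $z$ & $|\bar\Pc|$ & $|\Pc_0|$ & $\Xi$ & $\Delta_{\max}$ & $\Delta\Pc/b_+\geq$ & $r_{\max}$\\
\hline
plasma & 200 & 510.50 & 511.26 & 8.40 & 7.64 & 7.71 & 0.77\\
plasma & 250 & 225.16 & 225.71 & 3.30 & 2.75 & 3.04 & 0.70\\
plasma & 300 & 114.82 & 114.87 & 1.63 & 1.58 & 1.388 & 0.89\\
Drude & 180 & 751.19 & 732.14 & 13.3 & 32.35 & 10.18 & 3.1\\
\hline
\end{tabular}
\caption{Limits on $r$ for plates on a brane. Lengths are in nm and pressures in mPa. The values of $\bar\Pc$, $\Pc_0$ and $\Xi$ are from \cite{Decca07}, and the seventh column follows from (\ref{final}).}
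\label{tab}
\end{table}

For example, at $z=250$ nm a radius of $0.70$ nm gives $b_+>0.914$ nm. The excess is then above $2.77$ mPa, while only $2.75$ mPa is allowed. We conclude that
\begin{equation}\label{bound}
r<0.7\ {\rm nm}
\end{equation}
at the 95\% confidence level of \cite{Decca07}. The errors are mostly systematic, so we do not combine different separations. The neighboring rows show that the limit does not rest on a single point. The Drude model disagrees with these data already at $r=0$, and we include it only to show that the limit remains at the nanometer scale.

We have taken $\chi$ to be the tabulated susceptibility. One might instead read the optical data as fixing the refracted wave, that is, the lowest zero $p=i\mu$ of $S_T$. Then $w^2=\mu\tan(\pi r\mu)/\pi r\geq\mu^2$, so the true $\chi$ would exceed the tabulated one. Both $\rho_\sigma$ increase with $\chi$, by their variational definition. This reading would therefore only strengthen (\ref{bound}).

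It remains to test plates that fill the circle. In both models of gold $w_l\geq8.0$ eV for $l\geq1$, so at $z=250$ nm we may take $Z=299.4$ nm and $t_1=0.485$. The summand in (\ref{fullexcess}) then decreases with $l$, and comparison with an integral gives
\begin{equation}
|\Pc|-|\Pc_0|\geq\frac{\hbar c}{32\pi^2Z^4}\,e^{-t_1}(t_1^2+4t_1+6)>62\ {\rm mPa}.
\end{equation}
The allowed excess at this separation is $2.75$ mPa for the plasma model. For the Drude model, where $|\Pc_0|=217.11$ mPa, it is $11.35$ mPa. This setting is excluded for every value of $r$.

\section{Conclusion}

We have obtained the Casimir pressure in $M^4\times S^1$ for real metals at finite temperature. For isotropic plates that fill the circle, the data leave no allowed radius, which closes the window $r<123$ nm of \cite{Pascoal}. For plates on a brane, the exact coefficients (\ref{rho}) lead to an excess attraction linear in $r$ and to the limit $r<0.7$ nm. This is more than ten times smaller than the limit of \cite{Poppenhaeger}, and more than a hundred times smaller than that of \cite{Pascoal}.

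The gain comes from the linear dependence on $r$. Because of it, the reach of an experiment is set by the accuracy with which the gap is known, $0.6$ nm in \cite{Decca07}, rather than by the size of the gap.

The limit assumes a thin brane and a local permittivity, and it adopts the error budget of \cite{Decca07}. It does not apply to plates that extend along the extra dimension without reflecting the third massless polarization, as in \cite{Edery}. The corrections remain exponentially small in that case.

Finally, the derivations of (\ref{rho}) and (\ref{key}) use only that $h=1+\sum_ng_np^2/(p^2+m_n^2)$, with $g_n\geq0$ and a finite integral in (\ref{d}). They can therefore be applied to other spectra of masses $m_n$ and couplings $g_n$, such as those of warped dimensions.

\end{document}
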